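\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\les}{\lesssim}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Def}{Definition}

\begin{document}
\title{A short proof of the global stability of weakly decaying solutions to nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Yang's theorem on the global stability of large, weakly decaying solutions of semilinear wave equations with the null condition in $\mathbb R^{3+1}$. The linear terms, the commutators and the nonlinearity all fit into one pointwise differential inequality. A single multiplier turns this inequality into a monotonicity formula, from which the decay rates can be read off. We obtain slightly better rates, and we remove the smallness assumption on the given solution.
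\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq0}
\begin{cases}
\Box w=\cN(\pa w),\qquad t\geq 0,\ x\in\mathbb R^3,\\
w(0,x)=\Phi_0(x)+\ep\phi_0(x),\quad \pa_tw(0,x)=\Phi_1(x)+\ep\phi_1(x),
\end{cases}
\end{equation}
where $\Box=-\pa_t^2+\Delta$ and $\pa=(\pa_t,\nabla)$. The data are smooth, and $\phi_0,\phi_1$ are supported in $\{|x|\leq R_0\}$. The nonlinearity is a smooth function
\[
\cN(\xi)=A^{\mu\nu}\xi_\mu\xi_\nu+\mathcal R(\xi),\qquad \mathcal R(\xi)=O(|\xi|^3)\ \text{ as }\xi\to0,
\]
and $A$ satisfies the null condition: $A^{\mu\nu}\xi_\mu\xi_\nu=0$ for every null covector $\xi$. Given a global solution $\Phi$ for $\ep=0$, we ask whether $w$ is global and close to $\Phi$ for small $\ep$.

\bigskip

S. Alinhac \cite{alinhac} answered the corresponding question for quasilinear equations when $\pa\Phi$ and its derivatives along the Lorentz and scaling vector fields decay like $(1+t)^{-1}(1+|t-r|)^{-1/2}$, $r=|x|$. For \eqref{eq0}, S. Yang \cite{yang} showed that much weaker decay suffices, and that it is needed only for derivatives along
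\[
Z\in\{T=\pa_t,\ \Omega_{ij}=x_i\pa_j-x_j\pa_i\}.
\]
Our purpose is to give a simpler proof of Yang's theorem. We write $Z^k$ for any product of $|k|$ of these fields.

\begin{Def}\label{weak}
Let $0<\al\leq\frac14$ and $t_0,R_1,C_0>0$. A smooth function $\Phi$ is an $(\al,t_0,R_1,C_0)$-\textbf{weak wave} if
\begin{itemize}
\item[(i)] $|\pa\Phi|\leq C_0$ for $t\geq0$;
\item[(ii)] $|\pa\Phi|\leq C_0(1+r)^{-\frac12}(1+(t-r)_+)^{-\frac12-4\al}$ for $t\geq t_0$, $r\geq R_1$;
\item[(iii)] $|(\pa_t+\pa_r)\Phi|\leq C_0(1+r)^{-1-3\al}$ for $t\geq t_0$, $r\geq R_1$.
\end{itemize}
It is \textbf{$\delta$-small} if, in addition,
\begin{itemize}
\item[(iv)] $|\pa\Phi|\leq\delta\al(1+r)^{-1-\al}$ for $t\geq t_0$, $r\leq R_1$.
\end{itemize}
\end{Def}
The weak waves of \cite{yang} are the $\delta$-small ones, with the same range of $\al$. Energy is measured on the hypersurfaces
\[
\Sigma_\tau=\{t=\tau,\ r\leq R\}\cup S_\tau,\qquad S_\tau=\{t-r=\tau-R,\ r\geq R\},\qquad R=R_0+2,
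\]
by
\[
E[\phi](\tau)=\int_{r\leq R}|\pa\phi(\tau,x)|^2dx+\int_{S_\tau}\left(|(\pa_t+\pa_r)\phi|^2+|\nabb\phi|^2\right)r^2drd\omega,
\]
where $\nabb$ is the angular part of the gradient. The size of the perturbation $\phi=w-\Phi$ is measured by
\[
E_0=\sum_{|k|\leq3}\int_{\mathbb R^3}|\pa Z^k\tilde\phi(0,x)|^2dx,\qquad \tilde\phi=\phi/\ep,
\]
with the higher time derivatives computed from the equation. For a fixed equation and small $\ep$, this is bounded by a multiple of $\|\phi_0\|_{H^4}^2+\|\phi_1\|_{H^3}^2$. Below, $\ep_0$ depends on the data only through the requirement that $\ep^2E_0$ be less than a fixed constant for all $\ep\leq\ep_0$.

Finally, put $\cN^\mu=\pa\mathcal R/\pa\xi_\mu$. As in \cite{yang}, we assume that for some $\al_0>0$
\begin{equation}\label{HH}
|Z^k\cN^\mu(\pa\Phi)|\leq C_0\sum_{|j|\leq|k|}|Z^j\pa\Phi|^{2+\al_0},\qquad |k|\leq3.
\end{equation}

\begin{thm}\label{thm1}
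Let $\Phi$ be a global smooth solution of \eqref{eq0} with $\ep=0$. Assume \eqref{HH}, and assume that $Z^k\Phi$ is an $(\al,t_0,R_1,C_0)$-weak wave for $|k|\leq4$. Put $\al'=\min\{\al_0/6,\al\}$. There are a constant $C$, depending on $\cN,R_0,\al_0,\al,t_0,R_1,C_0$, and a constant $\ep_0>0$, depending also on $E_0$, such that for $0<\ep\leq\ep_0$ the problem \eqref{eq0} has a unique global smooth solution $w$. The difference $\phi=w-\Phi$ satisfies:
\begin{itemize}
\item[(1)] Energy decay
\[
E[\phi](\tau)\leq CE_0\ep^2(1+\tau)^{-1-\al'}.
\]
\item[(2)] Pointwise decay
\[
|\phi|\leq C\sqrt{E_0}\,\ep(1+r)^{-1},\qquad
\sum_{|\beta|\leq2}|\pa^\beta\phi|\leq C\sqrt{E_0}\,\ep(1+r)^{-\frac12}(1+|t-r+R|)^{-\frac12-\frac{\al'}2}.
\]
\end{itemize}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1]{yang}. There the $Z^k\Phi$ are also assumed $\delta$-small with $\delta<\delta_0(A)$, a condition is imposed on the second derivatives of $\mathcal R$, the sum defining $E_0$ runs over $|k|\leq4$, and the rates have $\al'/2$ in place of $\al'$.
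\end{remark}

The difference $\phi$ solves a small data problem of the form
\begin{equation}\label{eq1}
\begin{cases}
\Box\phi+B^{\mu\nu}\pa_\mu\Phi\,\pa_\nu\phi+L^\mu(t,x)\pa_\mu\phi=F(t,x,\pa\phi),\\
\phi(0,x)=\ep\phi_0(x),\quad\pa_t\phi(0,x)=\ep\phi_1(x),
\end{cases}
\end{equation}
where
\[
F(t,x,\xi)=A^{\mu\nu}\xi_\mu\xi_\nu+h^{\mu\nu}(t,x)\xi_\mu\xi_\nu+c^{\mu\nu\sigma}(t,x,\xi)\xi_\mu\xi_\nu\xi_\sigma.
\]
We treat \eqref{eq1} for arbitrary constants $A^{\mu\nu}$, $B^{\mu\nu}$ satisfying the null condition, and $\Phi$ need not solve any equation. The coefficients are smooth, and for $|k|+|j|\leq3$, $|\xi|\leq1$ they satisfy
\begin{align}
&|Z^kL|+|Z^kh|+|Z^k\pa_\xi^jc|\leq C_0,&&t\geq0,\label{H1}\\
&|Z^kL|\leq C_0(1+r)^{-1-\al},\qquad |Z^kh|\leq C_0(1+r)^{-\al},&&t\geq t_0,\label{H2}\\
&|L^\mu|\leq(1+r)^{-1-3\al}\left(\delta\al+C_0(1+(t-r)_+)^{-\al}\right),&&t\geq t_0.\label{H3}
\end{align}
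To bound $\nabla^2\phi$ in $\{r\leq1\}$, and for no other purpose, we also assume
\begin{equation}\label{H4}
\|H(t,\cdot)\|_{L^6(r\leq2)}\leq C_0\quad\text{for }t\geq0,\qquad H=|\nabla\pa\Phi|+|\nabla L|+|\nabla h|+\sup_{|\xi|\leq1}|\nabla_xc|.
\end{equation}
We will deduce Theorem \ref{thm1} from the next result.

\begin{thm}\label{thm2}
There is $\delta_0>0$, depending only on $B$, with the following property. Suppose that $Z^k\Phi$ is an $(\al,t_0,R_1,C_0)$-weak wave for $|k|\leq4$, that $\Phi$ is $\delta$-small, and that \eqref{H1}--\eqref{H4} hold, with $\delta\leq\delta_0$. Then for $0<\ep\leq\ep_0$ the problem \eqref{eq1} has a unique global smooth solution, and it satisfies (1) and (2) with $\al'=\al$. Here $C$ depends on $A,B,R_0,\al,t_0,R_1,C_0$, and $\ep_0>0$ depends also on $E_0$.
\end{thm}

\begin{remark}
This corresponds to \cite[Theorem 2]{yang}. Both alternatives allowed there for $L$ imply our conditions on $L$. A bound for $\nabla h$ is not listed among the hypotheses there, but it is used when $\nabla Z^kF$ is estimated in \cite[Section 5.2]{yang}. In the setting of Theorem \ref{thm1} we prove \eqref{H4}. We do not pursue the extensions, such as perturbed metrics, mentioned in the remarks of \cite{yang}.
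\end{remark}

Global existence for small data under the null condition is due to Christodoulou \cite{chr} and Klainerman \cite{kl}. The proof in \cite{yang}, and its quasilinear sequel \cite{yang2}, use the $r^p$ method of Dafermos and Rodnianski \cite{dr}. For small data, that method has since been simplified by Facci and Metcalfe \cite{fm}, who dispense with decay in time. In the present problem decay in time is part of the conclusion, and the linear terms are large. To deal with them, \cite{yang} couples a local energy estimate to two $r^p$ estimates, extracts decay along a dyadic sequence of times, inducts on the number of vector fields, and proves spacetime estimates for the nonlinearity.

\bigskip

None of these steps is needed here. For a small constant $\eta$, the vector $U=(\eta^{|k|}Z^k\phi)_{|k|\leq3}$ satisfies the homogeneous differential inequality \eqref{ineq} under the bootstrap assumption. Every solution of that inequality has a nonincreasing weighted energy, and the weights already contain the decay rates. Since growing weights occur only in the multiplier, they require no further information about $\Phi$.

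The multiplier combines three known ingredients: the fractional Morawetz field of Lindblad and Sterbenz \cite{ls}, a radial factor of Morawetz type \cite{mor} with the profile used in \cite{yang}, and Alinhac's ghost weight \cite{ghost}, which we take in both null variables and with a large parameter. The closest estimate that we know is the weighted local energy estimate of Dai, Liu and Wang \cite{dlw}, whose null weights have exponent $1$ where ours have $1+\al$. Ghost weights were combined with $r^p$ weights by Metcalfe and Rhoads; see \cite{ms}. The Hardy inequality along outgoing rays is used as in \cite{fm,ms}. The smallness condition (iv) is removed by a classical type of Carleman inequality, used as in observability theory; see \cite[Chapter VIII]{hor63} and \cite{shao}. We prove all of these estimates. We quote only local existence, interior elliptic regularity, and the standard Sobolev, Poincar\'e and Hardy inequalities.

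\bigskip

Section 2 collects pointwise bounds for the linear terms. The energy inequality is proved in Section 3 and converted into decay in Section 4. Section 5 treats the nonlinearity, and Section 6 completes the proofs.

\section{Notations and Preliminaries}
We set
\[
\jr=1+r,\quad p=1+\al,\quad u=t-r+R,\quad v=t+r+R,\quad \pa_\pm=\pa_t\pm\pa_r,\quad\bp=(\pa_+,\nabb).
\]
Thus $\pa_+v=\pa_-u=2$ and $\pa_+u=\pa_-v=0$. Solutions of \eqref{eq1} are supported in the cone
\[
\cC=\{t\geq0,\ r\leq t+R_0\},\qquad\text{on which}\quad u\geq2,\quad v=u+2r\geq2\jr.
\]
Formulas containing $u$ or $v$ are understood on $\cC$. We abbreviate
\[
q=\jr^{-\frac12}u^{-\frac12-\al},\qquad |g|_*=\jr^{-p}|\pa g|+q|\bp g|.
\]
The vector of all $Z^kg$ with $|k|\leq n$ is written $Z^{\leq n}g$, and likewise for $\Omega$. Norms of vectors are Euclidean, and $|B|$ is the operator norm. Constants denoted by $C$ or implied by $\les$ may depend on $A,B,R_0,\al,t_0,R_1,C_0,\delta$. An \emph{absolute} constant depends on none of these.

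The fields $Z$ commute with $\Box$ and $\pa_\pm$, and $[Z,\pa_\mu]$ is a constant combination of the $\pa_\nu$. Also $|\nabb g|=r^{-1}|\Omega g|$. If $N(g_1,g_2)=B^{\mu\nu}\pa_\mu g_1\pa_\nu g_2$ is a null form, then
\begin{equation}\label{null}
|N(g_1,g_2)|\les|\bp g_1||\pa g_2|+|\pa g_1||\bp g_2|,
\end{equation}
because $\pa g=(-1,x/r)\pa_rg+O(|\bp g|)$. Since rotations preserve the null cone, $ZN(g_1,g_2)-N(Zg_1,g_2)-N(g_1,Zg_2)$ is again a null form in $g_1,g_2$. For $\psi=rU$ and $D=\pa_+$ or $\pa_r$ we have
\begin{equation}\label{id}
D(r|U|^2)=|D\psi|^2-|rDU|^2=2U\cdot D\psi-|U|^2.
\end{equation}

If $\cA\subset\mathbb R^3$ is bounded and open, and $\cA'$ is its $1$-neighborhood, then with an absolute constant
\begin{equation}\label{ell}
\|\nabla^2g\|_{L^\ell(\cA)}\les\|\Delta g\|_{L^\ell(\cA')}+\|\nabla g\|_{L^\ell(\cA')},\qquad\ell=2,6.
\end{equation}
This is the interior estimate \cite[Theorem 9.11]{gt}, applied on unit balls to $g$ minus its mean and summed over a cover with bounded overlap. We also use a local form of a Sobolev inequality of Sideris \cite{sid}.

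\begin{lem}\label{sob}
For $\rho\geq1$, with all norms taken in $L^2(\rho\leq|x|\leq\rho+1)$,
\[
\rho^2\sup_{|x|=\rho}|g|^2\les\|\Omega^{\leq2}g\|\left(\|\Omega^{\leq2}g\|+\|\pa_r\Omega^{\leq1}g\|\right).
\]
\end{lem}
\begin{proof}
Let $\Lambda=(1-\Delta_{S^2})^{1/2}$ and $n(r)=\|\Lambda^{3/2}g(r\,\cdot)\|_{L^2(S^2)}^2$. Then $|g|^2\les n$ by Sobolev embedding on $S^2$. In the norm of $L^2(S^2)$ we have $n\leq\|\Lambda^2g\|^2$ and $|n'|\leq2\|\Lambda^2g\|\|\Lambda\pa_rg\|$. Now use $n(\rho)\leq\int_\rho^{\rho+1}(n+|n'|)dr$.
\end{proof}

Write $Vg=B^{\mu\nu}\pa_\mu\Phi\,\pa_\nu g+L^\mu\pa_\mu g$ for the linear terms in \eqref{eq1}.

\begin{lem}\label{lin}
Let $\Phi$ and $L$ be as in Theorem \ref{thm2}, with any $\delta>0$. Then on $\cC$
\begin{align}
|[Z^k,V]g|&\les\sum_{|j|<|k|}|Z^jg|_*,\qquad|k|\leq3,\label{V1}\\
|Vg|&\leq\left((|B|+3)\delta\al\jr^{-p}+Cv^{-p}\right)|\pa g|+Cq|\bp g|.\label{V2}
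\end{align}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{good}
|\pa Z^k\Phi|\les q,\qquad|\bp Z^k\Phi|\les\jr^{-1-3\al}\qquad(|k|\leq3,\ t\geq t_0,\ r\geq R_1).
\end{equation}
Only the angular derivative is not covered by (ii) and (iii). Let $G=\Omega_{ij}Z^k\Phi$, which is a weak wave. Follow the outgoing ray from the given point to a large radius $\rho$, and then increase $t$ to $2\rho$ at fixed $x$. Along the first segment $G$ changes by $O(\jr^{-3\al})$, by (iii). Along the second it changes by $o(1)$ as $\rho\to\infty$, by (ii). At the endpoint, $|G|\leq\rho|\pa Z^k\Phi|\les\rho^{-4\al}$. Hence $|G|\les\jr^{-3\al}$ at the given point, and \eqref{good} follows.

The commutator $[Z^k,V]g$ is a linear combination of null forms $N(Z^i\Phi,Z^jg)$ and of terms $Z^iL^\mu\,\pa_\nu Z^jg$, with $|i|\leq3$ and $|j|<|k|$. Where $t\geq t_0$ and $r\geq R_1$, \eqref{V1} follows from \eqref{null}, \eqref{good} and \eqref{H2}. On the rest of $\cC$, both $r$ and the coefficients are bounded, which is enough.

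For $t\geq t_0$, we use (iv) if $r\leq R_1$, and \eqref{null}, \eqref{good} otherwise. Together with \eqref{H3} this gives
\[
|Vg|\leq\left((|B|+2)\delta\al+C\min\{\jr^{-2\al},\jr u^{-\al}\}\right)\jr^{-p}|\pa g|+Cq|\bp g|.
\]
Since $u+r=t+R$, the minimum tends to zero uniformly as $t\to\infty$. This proves \eqref{V2} for $t\geq t_1$, with some $t_1\les1$. For $t\leq t_1$ we have $v\les1$ and $|Vg|\les|\pa g|$.
\end{proof}

\section{Weighted Energy Inequality}
The following estimate is the core of the paper. The constant $K$ in it may be arbitrarily large.

\begin{prop}\label{main}
There is an absolute constant $\kappa>0$ with the following property. Let $U$ be a smooth vector-valued function supported in $\cC$, and suppose that for some $K\geq0$
\begin{equation}\label{ineq}
|\Box U|\leq\left(\kappa\al\jr^{-p}+Kv^{-p}\right)|\pa U|+Kq|\bp U|,\qquad0\leq t\leq t_*.
\end{equation}
Then $\psi=rU$ satisfies, for all $0\leq s\leq t_*$ and $\tau\geq2$,
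\begin{equation}\label{en}
\int_{t=s}\left(v^p|\bp\psi|^2+u^p|\pa_-\psi|^2\right)drd\omega+\tau^p\int_{u=\tau,\ 0\leq t\leq s}|\bp\psi|^2drd\omega\leq I^2,
\end{equation}
where $I=C(K,\al,R_0)\|\pa U(0,\cdot)\|_{L^2}$.
\end{prop}

\subsection{The multiplier}
For a parameter $M\geq1$, set
\[
f=\tfrac12(1-\jr^{-\al}),\qquad a=(1+f)v^p,\qquad b=(1-f)u^p,\qquad W=e^{M(u^{-\al}+v^{-\al})}.
\]
The multiplier is $WX\psi$, where $X=a\pa_++b\pa_-$. Its flux densities and its bulk term will be expressed through
\begin{gather*}
P_+=a|\pa_+\psi|^2+b|\nabb\psi|^2,\qquad P_-=b|\pa_-\psi|^2+a|\nabb\psi|^2,\\
\cD=v^p\left(\jr^{-p}+Mu^{-p}\right)|\pa_+\psi|^2+u^p\left(\jr^{-p}+Mv^{-p}\right)|\pa_-\psi|^2+\left(v^p\jr^{-1}+M\right)|\nabb\psi|^2.
\end{gather*}

\begin{lem}\label{mult}
After integration over $\omega\in S^2$,
\[
\pa_-(WP_+)+\pa_+(WP_-)+\frac\al4W\cD\leq2W|X\psi||r\Box U|.
\]
\end{lem}
\begin{proof}
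Multiply $-r\Box U=\pa_+\pa_-\psi-r^{-2}\Delta_{S^2}\psi$ by $2X\psi$ and integrate by parts on $S^2$. Since $\pa_-a=-f'v^p$ and $\pa_+b=-f'u^p$, we get
\begin{equation}\label{ident}
-2X\psi\cdot r\Box U=\pa_-P_++\pa_+P_-+f'\left(v^p|\pa_+\psi|^2+u^p|\pa_-\psi|^2\right)+\gamma|\nabb\psi|^2,
\end{equation}
where
\[
\gamma=\frac{2(a-b)}r-\pa_+a-\pa_-b=\frac2r\Big[(1+f)(v^p-prv^\al)-(1-f)(u^p+pru^\al)\Big]-f'(v^p+u^p).
\]
By concavity of $y^\al$,
\[
v^p-u^p=p\int_u^vy^\al dy\geq pr(u^\al+v^\al),
\]
so the square bracket is at least $2f(v^p-prv^\al)$. From $f(0)=0$ and $f'=\frac\al2\jr^{-p}$ we get $f'\leq f/r$ and $f/r\geq\frac\al2\jr^{-1}$. Also $u^p\leq uv^\al=v^p-2rv^\al$. Since $2p-1\leq\frac32$ and $r\leq v/2$, it follows that
\[
\gamma\geq\frac{2f}rv^\al\big(v-(2p-1)r\big)\geq\frac f{2r}v^p\geq\frac\al4v^p\jr^{-1}.
\]
Now multiply \eqref{ident} by $W$. Moving $W$ inside the derivatives produces the additional term $2\al MW(u^{-p}P_++v^{-p}P_-)$. As $a\geq v^p$ and $b\geq\frac12u^p$, this controls the terms of $\frac\al4W\cD$ that contain $M$.
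\end{proof}

\subsection{Proof of Proposition \ref{main}}
In this proof $c_1,c_2,c_3$ are absolute constants, independent of $\kappa$ and $M$. Put
\[
M=\Big(1+\frac K{\kappa\al}\Big)^2,\qquad m=\jr^{-p}+Mv^{-p},\qquad\theta_1=mu^p,\qquad\theta_2=v^p\jr^{-1}u^{-\al},\qquad\theta=\theta_1+\theta_2.
\]
We estimate the two factors on the right side of Lemma \ref{mult}. Since $v/(u\jr)\leq\jr^{-1}+2u^{-1}$, the quantity $mu^{-p}v^p$ is at most an absolute multiple of $\jr^{-p}+Mu^{-p}$. Hence
\begin{equation}\label{X}
mu^{-p}|X\psi|^2\leq c_1\cD.
\end{equation}
Next, \eqref{ineq} gives $|\Box U|\leq\kappa\al\big(m|\pa U|+\sqrt M\,q|\bp U|\big)$. Using $m^{-1}\leq v^p/M$ in the second term, we find
\[
m^{-1}u^p|r\Box U|^2\leq2\kappa^2\al^2\left(\theta_1|r\pa U|^2+\theta_2|r\bp U|^2\right).
\]
The weight $\theta_1$ is at most each of the three coefficients in $\cD$. The weight $\theta_2$ is at most the first and the third, since $\jr^{-1}u^{-\al}\leq\jr^{-p}+u^{-p}$. As $r\pa_\pm U=\pa_\pm\psi\mp U$ and $r\nabb U=\nabb\psi$, we obtain
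\begin{equation}\label{box}
m^{-1}u^p|r\Box U|^2\leq c_2\kappa^2\al^2\left(\cD+\theta|U|^2\right).
\end{equation}
By \eqref{X} and \eqref{box},
\begin{equation}\label{err}
2|X\psi||r\Box U|\leq\frac\al8\cD+c_3\kappa^2\al\left(\cD+\theta|U|^2\right).
\end{equation}

It remains to remove $\theta|U|^2$. Both $W$ and $\theta_1$ decrease along $\pa_+$, while $v\geq2\jr$ gives
\[
\frac{r\pa_+\theta_2}{\theta_2}=\frac{2pr}v-\frac r{\jr}\leq\al.
\]
Thus $r\pa_+(W\theta)\leq\frac12W\theta$, and \eqref{id} yields the Hardy inequality
\begin{equation}\label{hardy}
4\pa_+(W\theta r|U|^2)\leq W\theta\left(8U\cdot\pa_+\psi-2|U|^2\right)\leq W\theta\left(16|\pa_+\psi|^2-|U|^2\right)\leq32W\cD-W\theta|U|^2.
\end{equation}
Define $\kappa$ by $33c_3\kappa^2=\frac18$. Lemma \ref{mult}, \eqref{err} and \eqref{hardy} combine into the monotonicity formula
\begin{equation}\label{mono}
\int_{S^2}\left(\pa_-(WP_+)+\pa_+(W\tilde P_-)\right)d\omega\leq0,\qquad\tilde P_-=P_-+4c_3\kappa^2\al\,\theta r|U|^2.
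\end{equation}

Integrate \eqref{mono} in $(t,r)$ over $\{0\leq t\leq s\}$ and over $\{0\leq t\leq s,\ u\leq\tau\}$. On $r=0$ we have $a=b$, $\pa_\pm\psi=\pm U$ and $\nabb\psi=0$. So $P_+=\tilde P_-$ there, and the axis contributes nothing. Therefore each of
\[
\int_{t=s}W(P_++\tilde P_-)drd\omega,\qquad2\int_{u=\tau,\ 0\leq t\leq s}WP_+\,drd\omega
\]
is at most $\int_{t=0}W(P_++\tilde P_-)drd\omega$. The weights are bounded on the initial support, so the last integral is at most $C(K,\al,R_0)\|\pa U(0,\cdot)\|_{L^2}^2$, by the inequality $\|U/r\|_{L^2}\leq2\|\nabla U\|_{L^2}$. Since $W\geq1$, this proves \eqref{en}.\qed

\section{Decay of the Solution}
The pointwise bounds follow from \eqref{en} at each fixed time. Define
\[
Y(t)=\sup_x\left(\jr u^{\frac p2}|\pa Z^{\leq1}\phi|+\jr^{\frac54}|\pa_+Z^{\leq1}\phi|\right).
\]

\begin{prop}\label{decay}
Let $\phi$ be smooth and supported in $\cC$. Suppose that on $0\leq t\leq t_*$ the vector $U=Z^{\leq3}\phi$ satisfies \eqref{en} for some $I$, and that
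\begin{equation}\label{crude}
|\Box Z^{\leq n}\phi|\les|\pa Z^{\leq n}\phi|,\qquad n\leq2.
\end{equation}
Then the part of $E[\phi](\tau)$ in $\{t\leq t_*\}$ is $\les I^2(1+\tau)^{-p}$, and for $t\leq t_*$
\[
Y(t)\les I,\qquad|\phi|\les I\min\{\jr^{-1},\jr^{-\frac12}u^{-\frac p2}\}.
\]
If moreover $|\nabla\Box\phi|\les|\nabla\pa\phi|+H|\pa\phi|$, with $H$ as in \eqref{H4}, then $|\pa^2\phi|\les I\jr^{-1}u^{-\frac p2}$.
\end{prop}
\begin{proof}
\emph{Energy.} Multiply \eqref{id}, with $D=\pa_r$, by $u^p$ and integrate. Since $u^p$ decreases in $r$, we get $\int u^p|r\pa_rU|^2dr\leq\int u^p|\pa_r\psi|^2dr$. Hence
\begin{equation}\label{L2}
\int_{\mathbb R^3}u^p|\pa U|^2dx\les I^2.
\end{equation}
Integrating $\pa_r\psi$ from the origin and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{sph}
r^2\int_{S^2}|U|^2d\omega\les I^2\int_u^{u+r}y^{-p}dy\les I^2\min\{1,ru^{-p}\}.
\end{equation}
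On $\Sigma_\tau\cap\cC$ we have $u\geq\max\{\tau,2\}$, and $u=\tau$ on $S_\tau$. So \eqref{L2} bounds the interior part of $E[\phi](\tau)$. For the other part we may assume $2\leq\tau\leq t_*$. Then \eqref{id}, \eqref{en} and \eqref{sph} give
\[
\int_{S_\tau,\ t\leq t_*}|r\bp U|^2drd\omega\leq\int_{S_\tau,\ t\leq t_*}|\bp\psi|^2drd\omega+R\int_{S^2}|U(\tau,R\omega)|^2d\omega\les I^2\tau^{-p}.
\]

\emph{Elliptic estimates.} Fix $t$ and $0\leq\rho\leq t+R_0$. Put $\cA_j=\{x:||x|-\rho|<j\}$ and $J=I(t-\rho+R)^{-p/2}$. Since $\Delta=T^2+\Box$, \eqref{crude} and \eqref{ell} show that
\begin{equation}\label{gain}
\|\pa Z^{\leq n}\phi\|_{W^{1,\ell}(\cA_j)}\les\|\pa Z^{\leq n+1}\phi\|_{L^\ell(\cA_{j+1})},\qquad n\leq2,\quad\ell=2,6.
\end{equation}
On the part of $\cA_4$ in $\cC$, the function $u$ is comparable to $t-\rho+R$. Hence \eqref{L2} and \eqref{gain} give
\begin{equation}\label{loc}
\|\pa Z^{\leq3}\phi\|_{L^2(\cA_4)}+\|\pa Z^{\leq2}\phi\|_{H^1(\cA_3)}\les J.
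\end{equation}

\emph{The region $r\geq1$.} Take $\rho=r$. The bound for $\phi$ follows from \eqref{sph} and $H^2(S^2)\subset L^\infty$. Lemma \ref{sob} and \eqref{loc} give $|\pa Z^{\leq1}\phi|\les J/\rho$. By \eqref{en} and \eqref{sph},
\[
\|\pa_+U\|_{L^2(\rho\leq|x|\leq\rho+1)}^2=\int_\rho^{\rho+1}\!\!\int_{S^2}|\pa_+\psi-U|^2d\omega dr\les I^2\rho^{-1}.
\]
Applying Lemma \ref{sob} and \eqref{loc} once more, we get $\rho^2|\pa_+Z^{\leq1}\phi|^2\les I^2\rho^{-1/2}$, as required. Finally, the Hessian is determined by its trace and its action on angular vectors, so
\[
|\nabla^2\phi|\les|\Delta\phi|+r^{-1}|\Omega\nabla\phi|\les|\pa Z^{\leq1}\phi|.
\]

\emph{The region $r\leq1$.} Take $\rho=0$, so that the $\cA_j$ are balls. By \eqref{loc}, the embedding $H^1\subset L^6$ and \eqref{gain},
\[
\|\pa Z^{\leq1}\phi\|_{L^\infty(\cA_2)}\les\|\pa Z^{\leq1}\phi\|_{W^{1,6}(\cA_2)}\les\|\pa Z^{\leq2}\phi\|_{L^6(\cA_3)}\les J.
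\]
This completes the bound for $Y$. Integrating $\pa_r\phi$ inward from $r=1$ gives $|\phi|\les J$. Under the last hypothesis, $\Delta\nabla\phi=\nabla T^2\phi+\nabla\Box\phi$ is $O(J)$ in $L^6(\cA_2)$. By \eqref{ell}, $\nabla^2\phi$ is then $O(J)$ in $W^{1,6}(\cA_1)\subset L^\infty(\cA_1)$.
\end{proof}

\section{Bootstrap Argument}
We now fix
\[
\delta_0=\frac\kappa{2(|B|+3)}.
\]
The hypotheses of Theorem \ref{thm2} become weaker as $\delta$ increases, so we may take $\delta=\delta_0$.

\begin{prop}\label{boot}
Under the hypotheses of Theorem \ref{thm2} there is $\eta\in(0,1)$, depending only on $A,B,R_0,\al,t_0,R_1,C_0$, with the following property. If a smooth solution of \eqref{eq1} satisfies $Y\leq\eta$ on $[0,t_*]$, where $t_*\geq0$, then all hypotheses of Proposition \ref{decay} hold with $I\les\ep\sqrt{E_0}$.
\end{prop}
\begin{proof}
Until $\eta$ is chosen, the constants are independent of it. We claim that
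\begin{equation}\label{F}
|Z^k(F(t,x,\pa\phi))|\les\eta\sum_{|j|\leq|k|}|Z^j\phi|_*,\qquad|k|\leq3.
\end{equation}
Expand the left side by the product and chain rules. In each term, at most one factor $\pa Z^j\phi$ has $|j|\geq2$. We keep a factor of highest order and bound the others by $Y\leq\eta$.

On $\cC$ we have $|Z^{\leq3}h|\les\jr^{-\al}$, so the terms coming from $h$ are $O(\eta\jr^{-p}|\pa Z^j\phi|)$. The terms coming from $c$ have at least three factors and are $O(\eta^2\jr^{-2}|\pa Z^j\phi|)$. The quadratic form $A^{\mu\nu}\xi_\mu\xi_\nu$ vanishes on the null cone, so it is a multiple of the Minkowski form. Its contribution therefore consists of multiples of
\[
-\tfrac12\left(\pa_+g_1\,\pa_-g_2+\pa_-g_1\,\pa_+g_2\right)+\nabb g_1\cdot\nabb g_2,\qquad g_1=Z^i\phi,\quad g_2=Z^j\phi,\quad|i|\leq1.
\]
This is $O(|\pa_+g_1||\pa g_2|+|\pa g_1||\bp g_2|)$. Since $|\pa_+g_1|\leq\eta\jr^{-p}$ and
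\[
|\pa g_1|\leq\eta\jr^{-1}u^{-\frac12}\leq\eta\left(\jr^{-\frac32}+\jr^{-\frac12}u^{-1}\right)\leq\eta\left(\jr^{-p}+q\right),
\]
the claim follows.

Now let $U=(\eta^{|k|}Z^k\phi)_{|k|\leq3}$ and use the commuted equation
\begin{equation}\label{comm}
(\Box+V)Z^k\phi=-[Z^k,V]\phi+Z^kF.
\end{equation}
The commutator involves only lower orders, so it gains a factor $\eta$ when expressed through $U$. Thus \eqref{V1} and \eqref{F} give
\[
|\Box U+VU|\leq C\eta|U|_*.
\]
Fix $\eta$ so that $C\eta\leq\kappa\al/2$. By the triangle inequality, \eqref{V2} holds for vectors with the same constants. In view of the choice of $\delta_0$, the vector $U$ satisfies \eqref{ineq} with $K\les1$. Proposition \ref{main} now gives \eqref{en} for $Z^{\leq3}\phi$, with $I\les\eta^{-3}\ep\sqrt{E_0}$.

The bound \eqref{crude} follows from \eqref{comm}, \eqref{F} and Lemma \ref{lin}. The bound for $\nabla\Box\phi$ follows by differentiating \eqref{eq1} once.
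\end{proof}

\section{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{thm2}]
We use the standard local theory; see \cite[Section 6.4]{hor}. An equation $\Box\phi=G(t,x,\pa\phi)$, with $G$ smooth and $G(t,x,0)=0$, and with smooth data supported in $\{r\leq R_0\}$, has a unique smooth solution on a maximal interval $[0,t^*)$. The solution is supported in $\cC$. If $\pa\phi$ is bounded, then $t^*=\infty$, because Moser's inequality and the energy inequality bound all Sobolev norms on bounded time intervals.

By Propositions \ref{decay} and \ref{boot}, the bound $Y\leq\eta$ on $[0,t_*]\subset[0,t^*)$ implies $Y\leq C_1\ep\sqrt{E_0}$ there, with $C_1\les1$. Choose $\ep_0$ so that $C_1\ep\sqrt{E_0}\leq\eta/2$ for $\ep\leq\ep_0$. The number $Y(0)$ is continuous in $\ep$ and tends to zero with $\ep$. By the case $t_*=0$ it cannot lie in $(\eta/2,\eta]$, so $Y(0)\leq\eta/2$. Continuity in $t$ then gives $Y\leq\eta/2$ on $[0,t^*)$. Hence $t^*=\infty$, and Proposition \ref{decay} applies for every $t_*$. Since $u$ is comparable to $1+|t-r+R|$ on $\cC$, this yields (1) and (2).
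\end{proof}

For Theorem \ref{thm1} we have to supply the smallness conditions (iv) and \eqref{H3} in the cylinder $\{r\leq R_1\}$. They follow from the equation for $\Phi$. From now on constants may depend on $\cN$ and $\al_0$. By (i) we have $|\Box\Phi|\les|\pa\Phi|$ and $|\pa T\Phi|+|\Delta\Phi|\les1$. Therefore \eqref{ell} gives
\begin{equation}\label{Phi6}
\|\pa^2\Phi(t,\cdot)\|_{L^6(r\leq R_1+2)}\les1,\qquad t\geq0.
\end{equation}

\begin{lem}\label{cyl}
Under the hypotheses of Theorem \ref{thm1}, $|\pa\Phi|\les(1+t)^{-1/14}$ for $r\leq R_1$.
\end{lem}
\begin{proof}
We first prove that for real $g\in C_0^\infty(\mathbb R^{3+1})$ and $\lambda\geq1$,
\begin{equation}\label{carl}
\lambda\iint e^{\lambda r^2}\left(|\pa g|^2+g^2\right)dxdt\leq\iint e^{\lambda r^2}|\Box g|^2dxdt.
\end{equation}
Put $z=e^{\lambda r^2/2}g$ and $\Gamma z=x\cdot\nabla z+z$, so that
\[
e^{\lambda r^2/2}\Box g=\Box z-2\lambda\Gamma z+(\lambda^2r^2-\lambda)z.
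\]
With norms in $L^2(\mathbb R^{3+1})$, integration by parts gives
\[
-\iint e^{\lambda r^2/2}\Box g\;\Gamma z\,dxdt=\tfrac12\|\pa z\|^2+2\lambda\|\Gamma z\|^2+\tfrac32\lambda^2\|rz\|^2-\tfrac12\lambda\|z\|^2.
\]
Let $Q=\|\pa z\|^2+\lambda^2\|rz\|^2$. Then $3\lambda\|z\|^2=-2\lambda\iint z\,x\cdot\nabla z\leq Q$, so the right side is at least $Q/3+2\lambda\|\Gamma z\|^2$. The left side is at most $(8\lambda)^{-1}\|e^{\lambda r^2/2}\Box g\|^2+2\lambda\|\Gamma z\|^2$. As the left side of \eqref{carl} is at most $7\lambda Q/3$, this proves \eqref{carl}.

Let $s\geq2t_0+4R_1+4$ and $|x_0|=R_1$. Take $\chi\in C_0^\infty(\{r<R_1+1\})$ equal to $1$ for $r\leq R_1$, and $\zeta\in C_0^\infty((\frac12,2))$ equal to $1$ on $[\frac34,\frac54]$. Set
\[
\Psi=\Phi-\Phi(s,x_0),\qquad g=\frac{\chi(x)\zeta(t/s)}{\cosh(t-s)}\,\Psi.
\]
Where $r\leq R_1$ and $|t-s|\leq s/4$, the bound $|\Box\Psi|\les|\pa\Psi|$ gives $|\Box g|\les|\pa g|+|g|$. On the rest of the support of $g$ we have
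\[
|\Psi|+|\pa\Psi|\les s^{-\frac12}(1+|t-s|)^2.
\]
For $r\geq R_1$ this follows by integrating (ii) within $\{R_1\leq r\leq R_1+1\}$, and for $|t-s|\geq s/4$ it follows from (i). Hence, on the whole support,
\[
|\Box g|\les|\pa g|+|g|+s^{-\frac12}(1+|t-s|)^2e^{-|t-s|}.
\]
In \eqref{carl}, a fixed large $\lambda$ absorbs the first two terms, and we obtain $\|\pa g\|+\|g\|\les s^{-1/2}$. Thus, on $[s,s+1]\times\{r\leq R_1\}$, the function $\pa\Phi$ is $O(s^{-1/2})$ in $L^2$. By \eqref{Phi6} it is $O(1)$ in $W^{1,6}$ there. The Gagliardo--Nirenberg inequality $\|\cdot\|_{L^\infty}\les\|\cdot\|_{W^{1,6}}^{6/7}\|\cdot\|_{L^2}^{1/7}$ on this four-dimensional cylinder proves the lemma for large times. For bounded times it follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may take $A$ symmetric. By Taylor's formula, $w=\Phi+\phi$ solves \eqref{eq0} exactly when $\phi$ solves \eqref{eq1} with
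\[
B=-2A,\quad L^\mu=-\cN^\mu(\pa\Phi),\quad h=\tfrac12D^2\mathcal R(\pa\Phi),\quad c=\tfrac12\int_0^1(1-y)^2D^3\mathcal R(\pa\Phi+y\xi)dy.
\]
We check the hypotheses of Theorem \ref{thm2} with $\al'$ in place of $\al$ and with larger $t_0$ and $C_0$. These changes preserve (i)--(iii).

The chain rule and (i) give \eqref{H1}. They also give $H\les|\nabla\pa\Phi|$, so \eqref{H4} follows from \eqref{Phi6}. For $t\geq t_0$ we have $|Z^{\leq3}\pa\Phi|\les\jr^{-1/2}$. Since $D^2\mathcal R(0)=0$, this implies $|Z^{\leq3}h|\les\jr^{-1/2}$. By \eqref{HH}, it also implies
\[
|Z^{\leq3}L|\les\jr^{-1-\al_0/2}\leq\jr^{-1-3\al'}.
\]
This proves \eqref{H2}. For $r\geq R_1$, condition (ii) gives the bound for $L$ an extra factor $(1+(t-r)_+)^{-1}$, so \eqref{H3} holds there. Finally, by Lemma \ref{cyl} we can increase $t_0$, by an amount depending only on the listed parameters, so that
\[
|\pa\Phi|+|L|\leq\delta_0\al'(1+R_1)^{-2}\qquad\text{for }t\geq t_0,\ r\leq R_1.
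\]
Then (iv) and \eqref{H3} hold with $\delta=\delta_0$, and Theorem \ref{thm2} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ghost}
S.~Alinhac.
\newblock The null condition for quasilinear wave equations in two space dimensions I.
\newblock {\em Invent. Math.}, 145:597--618, 2001.

\bibitem{alinhac}
S.~Alinhac.
\newblock Stability of large solutions to quasilinear wave equations.
\newblock {\em Indiana Univ. Math. J.}, 58(6):2543--2574, 2009.

\bibitem{chr}
D.~Christodoulou.
\newblock Global solutions of nonlinear hyperbolic equations for small initial data.
\newblock {\em Comm. Pure Appl. Math.}, 39(2):267--282, 1986.

\bibitem{dr}
M.~Dafermos and I.~Rodnianski.
\newblock A new physical-space approach to decay for the wave equation with applications to black hole spacetimes.
\newblock In {\em XVIth International Congress on Mathematical Physics}, pages 421--432. World Scientific, 2010.

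\bibitem{dlw}
W.~Dai, M.~Liu, and C.~Wang.
\newblock Long-time existence for wave systems with derivative nonlinearities.
\newblock arXiv:2611.27078, 2026.

\bibitem{fm}
M.~Facci and J.~Metcalfe.
\newblock Global existence for quasilinear wave equations satisfying the null condition.
\newblock arXiv:2208.12659, 2022.

\bibitem{gt}
D.~Gilbarg and N.~Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, 2001.

\bibitem{hor63}
L.~H\"ormander.
\newblock {\em Linear Partial Differential Operators}.
\newblock Springer, 1963.

\bibitem{hor}
L.~H\"ormander.
\newblock {\em Lectures on Nonlinear Hyperbolic Differential Equations}.
\newblock Springer, 1997.

\bibitem{kl}
S.~Klainerman.
\newblock The null condition and global existence to nonlinear wave equations.
\newblock In {\em Lectures in Appl. Math.}, volume 23, pages 293--326. Amer. Math. Soc., 1986.

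\bibitem{ls}
H.~Lindblad and J.~Sterbenz.
\newblock Global stability for charged-scalar fields on Minkowski space.
\newblock {\em Int. Math. Res. Pap.}, 2006. arXiv:math/0410499.

\bibitem{ms}
J.~Metcalfe and A.~Stewart.
\newblock On a system of weakly null semilinear wave equations.
\newblock arXiv:2204.06665, 2022.

\bibitem{mor}
C.~S. Morawetz.
\newblock Time decay for the nonlinear Klein--Gordon equation.
\newblock {\em Proc. Roy. Soc. Ser. A}, 306:291--296, 1968.

\bibitem{shao}
A.~Shao.
\newblock On Carleman and observability estimates for wave equations on time-dependent domains.
\newblock arXiv:1805.07859, 2018.

\bibitem{sid}
T.~Sideris.
\newblock Nonresonance and global existence of prestressed nonlinear elastic waves.
\newblock {\em Ann. of Math. (2)}, 151:849--874, 2000.

\bibitem{yang}
S.~Yang.
\newblock Global stability of solutions to nonlinear wave equations.
\newblock {\em Selecta Math. (N.S.)}, 21:833--881, 2015. arXiv:1205.4216. Numbering refers to the arXiv version.

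\bibitem{yang2}
S.~Yang.
\newblock On the quasilinear wave equations in time dependent inhomogeneous media.
\newblock arXiv:1312.7264, 2013.

\end{thebibliography}

\end{document}
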